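\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\claim#1.{\noindent{\bf #1.}}
\newcommand{\QED}{\hfill\rule{1ex}{1.8ex}\par\bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\underline{p}}
\newcommand{\pu}{\overline{p}}
\newcommand{\Wc}{\overline{W}}

\begin{document}

\title{Sign-changing ground states and nonradial positive solutions\\ of fractional Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the doubly nonlocal equation
\begin{equation}\label{eq_P}
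(-\Delta)^s u+\mu u=(I_\alpha*F(u))F'(u)\quad\hbox{in $\R^N$},\tag{P}
\end{equation}
where $s\in(0,1]$ and $F$ is of Berestycki-Lions type. For scalar field equations with a local nonlinearity, ground states have constant sign and positive solutions are radial. We prove that both principles fail for \eqref{eq_P}, for every $\alpha\in(0,N)$ and also in the classical case $s=1$. Ground states change sign already for a convex $F$ made of two powers, and we find the exact exponent below which this happens. For a generic nonnegative $F$, every radial ground state changes sign infinitely many times. Finally, for a dense set of smooth $F$, equation \eqref{eq_P} has infinitely many nonradial positive solutions. One change of monotonicity of $F$ is enough for this, whereas for smooth monotone $F$ all positive solutions are radial.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the sign and the symmetry of solutions to the Choquard equation
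\begin{equation}\label{eq_main}
(-\Delta)^s u+\mu u=(I_\alpha*F(u))f(u)\quad\hbox{in $\R^N$}.
\end{equation}
Throughout, $N\geq2$, $s\in(0,1]$, $N>2s$, $\mu>0$ and $\alpha\in(0,N)$ are fixed, $I_\alpha(x)=A_{N,\alpha}|x|^{\alpha-N}$ is the Riesz potential, and $f=F'$ with $F(0)=0$. For $N=3$, $\alpha=2$ and quadratic $F$, the case $s=1$ describes polarons and self-gravitating condensates, while $s=\frac12$ describes massless boson stars; see \cite{Lie,MS2,DSS,CGT} and the references therein.

Setting
$$\pl:=\frac{N+\alpha}{N},\qquad \pu:=\frac{N+\alpha}{N-2s},$$
the assumptions of Berestycki-Lions type \cite{BL} for \eqref{eq_main} read:
\begin{itemize}
\item[(f1)] $f$ is continuous;
\item[(f2)] $|tf(t)|\leq C(|t|^{\pl}+|t|^{\pu})$;
\item[(f3)] $F(t)=o(|t|^{\pl})$ as $t\to0$ and $F(t)=o(|t|^{\pu})$ as $|t|\to\infty$;
\item[(f4)] $F\not\equiv0$.
\end{itemize}
Under these conditions, Moroz and Van Schaftingen \cite{MS1} found a least energy solution for $s=1$. For $s<1$, Cingolani, Gallo and Tanaka \cite{CGT} found a solution which minimizes the energy among the radial functions satisfying the Pohozaev identity. We call \emph{ground state} a minimizer of the energy on the Pohozaev set, either of $H^s(\R^N)$ or of its radial subspace, and in the second case we say \emph{radial ground state} (see Section \ref{sec_prel}). The least energy solutions of \cite{MS1} are ground states in this sense.

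\smallskip

The qualitative theory of the local equation $-\Delta u+\mu u=g(u)$ rests on two facts, neither of which needs $g$ to be odd or of one sign. First, least energy solutions do not change sign \cite{BJM}. Second, if $g$ is smooth and $g(0)=g'(0)=0$, positive solutions vanishing at infinity are radial \cite{GNN,LN}; see \cite{FQT} for a fractional version.

For \eqref{eq_main} these facts are known only under additional structure. Ground states have constant sign when $f$ is odd and has constant sign on $(0,\infty)$ \cite[Theorem 2]{MS1}; a fractional counterpart, again with a parity assumption, is in \cite{CG}. For general $F$ the question has remained open. In \cite{CGT} a positive solution is obtained by truncating $f$, and it is minimal only among positive functions, while in \cite{TC} the lack of information on the sign has to be circumvented. The symmetry of all positive solutions has been studied for pure powers. For $s=1$ it goes back to Ma and Zhao \cite{MZ} and has recently been proved in the whole range of exponents \cite{BSR,XZZ,FLZ}; for $s<1$ see for instance \cite{HZ}.

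\medskip

We show that neither fact holds in the class (f1)--(f4). The first result is an explicit example with a sharp threshold. Let $t_\pm:=\max\{\pm t,0\}$ and
$$q_*:=\frac{N+\alpha+4s}{N+2s}\quad\hbox{if $s<1$},\qquad q_*:=2\quad\hbox{if $s=1$}.$$
Notice that $\pl<q_*\leq2$.

\begin{Theorem}\label{th_powers}
Let $\pl<q<p<\pu$ and $F(t)=t_+^p+\delta\,t_-^q$. There exists $\delta_0>0$ such that, for $0<\delta<\delta_0$:
\begin{itemize}
\item[(i)] if $q<q_*$, every ground state of \eqref{eq_main} changes sign;
\item[(ii)] if $q\geq q_*$, every ground state of \eqref{eq_main} is positive.
\end{itemize}
\end{Theorem}

Here $F$ is convex and $tf(t)>0$ for $t\neq0$, so the oddness of $f$ cannot be dropped from \cite[Theorem 2]{MS1}. For $s<1$ the exponent $q_*$ was identified by Gallo \cite{Gal} as the threshold between two decay rates of positive solutions, and he asked which other phenomena it governs. Theorem \ref{th_powers} gives one.

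The loss of positivity is in fact typical. Let $\mc B$ be the Banach space of the $F\in C^1(\R)$ with $F(0)=0$ for which the quotient in
$$\norm{F}_*:=\sup_{t\neq0}\frac{|f(t)|}{|t|^{\pl-1}+|t|^{\pu-1}}$$
tends to zero as $t\to0$ and as $|t|\to\infty$. Let $\mc B_+:=\{F\in\mc B\mid F\geq0\}$. The nonzero elements of $\mc B$ satisfy (f1)--(f4). By cutting off and mollifying, $C_c^\infty(\R\setminus\{0\})$ is dense in $\mc B$, and its nonnegative elements are dense in $\mc B_+$.

\begin{Theorem}\label{th_generic}
For $k\in\N$, let $\mc O_k$ be the set of the $F\in\mc B_+\setminus\{0\}$ such that every radial ground state, as a function of $|x|$, changes sign at least $k$ times. Then $\mc O_k$ is open and dense in $\mc B_+$. In particular:
\begin{itemize}
\item[(i)] for $F$ in a residual subset of $\mc B_+$, every radial ground state changes sign infinitely many times;
\item[(ii)] each $\mc O_k$ contains functions of $C_c^\infty(\R\setminus\{0\})$.
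\end{itemize}
\end{Theorem}

By (ii), sign changes do not require any singularity of $F$ at the origin. Our last theorem shows the failure of the Gidas-Ni-Nirenberg property.

\begin{Theorem}\label{th_nonradial}
Let $F_0\in C_c^\infty(\R\setminus\{0\})$ and $\eps>0$. There exists $F\in\mc B\cap C^\infty(\R)$, vanishing near the origin and with $\norm{F-F_0}_*<\eps$, such that \eqref{eq_main} has a sequence of smooth positive solutions $u_n\in H^s(\R^N)$ with $\norm{u_n}_\infty\to\infty$, none of which is radially symmetric about any point. If $F_0=0$, one can choose $F$ so that $f\geq0$ on $(0,t_1)$ and $f\leq0$ on $(t_1,\infty)$ for some $t_1>0$.
\end{Theorem}

The last assertion is optimal: if $f$ is locally Lipschitz and $f\geq0$ on $[0,\infty)$, every positive solution is radial (Proposition \ref{prop_planes}). The functions $F$ in Theorem \ref{th_nonradial} are built for the purpose and take both signs. We do not know what happens for all nonnegative, nonmonotone $F$.

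\smallskip

Both phenomena come from the long range of the Riesz potential. In Theorems \ref{th_powers} and \ref{th_generic}, the core of a ground state creates a potential $V\sim|x|^{\alpha-N}$. Far from the core, it is favourable for $u$ to be close to a maximum point of $t\mapsto V(x)F(t)-\frac\mu2t^2$, whatever the sign of this point. For $s=1$ and powers, this balance is behind the algebraic decay found in \cite{MS0}. We turn it into a local comparison argument, and show that it beats the tail $|x|^{-N-2s}$ of the core exactly when $q<q_*$.

In Theorem \ref{th_nonradial}, a positive bump $u$ acts at large distance as a point \emph{charge} $\int F(u)\,dx$. Charges of the same sign attract and charges of opposite sign repel. We put a bump of positive charge at the origin and $k$ bumps of negative charge at the vertices of a large regular polygon, and we balance the forces. Polygonal configurations were used in \cite{WY}, where the balance involves an external potential, and in \cite{MPW}, where it involves bumps of opposite sign. Here the equation is autonomous and all the bumps are positive. The main difficulty is to find, for one and the same $F$, nondegenerate solutions whose charges have opposite signs and a prescribed ratio. We obtain them from a transversality property of the zero mass equation.

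\medskip

The paper is organized as follows. Section \ref{sec_prel} contains the variational setting. Theorems \ref{th_powers} and \ref{th_generic} are proved in Section \ref{sec_sign}. In Section \ref{sec_spikes} we construct the nondegenerate bumps, and in Section \ref{sec_glue} we glue them and prove Theorem \ref{th_nonradial}. Appendix \ref{sec_app} treats monotone nonlinearities.

\section{Preliminaries}\label{sec_prel}

Integrals with no domain are over $\R^N$, and $C_0$ is the space of continuous functions on $\R^N$ vanishing at infinity. We write
$$\mc T(u):=\norm{(-\Delta)^{s/2}u}_2^2,\qquad \mc M(u):=\norm u_2^2,\qquad \norm u^2:=\mc T(u)+\mu\mc M(u),$$
$$V_u:=I_\alpha*F(u),\qquad g_u:=V_uf(u),\qquad \mc D(u):=\int V_uF(u).$$
The kernel $I_\alpha$ is positive definite. By the Hardy-Littlewood-Sobolev (HLS) and Sobolev inequalities,
\begin{equation}\label{eq_HLS}
0\leq\mc D(u)\leq C\norm{F(u)}_{\frac{2N}{N+\alpha}}^2\leq C\big(\norm u^{2\pl}+\norm u^{2\pu}\big).
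\end{equation}

For $m\geq0$ let $G_m$ be the kernel of $((-\Delta)^s+m)^{-1}$, so that $G_0=I_{2s}$. By subordination, $G_m$ is a superposition of centered Gaussians. Hence it is positive, strictly radially decreasing and smooth outside the origin, and for $m>0$
\begin{equation}\label{eq_G}
\norm{G_m}_1=1/m,\qquad G_m(x)+|x|\,|\nabla G_m(x)|\leq C_m|x|^{-N}.
\end{equation}
Moreover $G_m\uparrow G_0$ as $m\downarrow0$, and $G_m(x)/G_0(x)$ depends only on $m|x|^{2s}$. For $m>0$ and $|x|\geq1$ we have $G_m(x)\leq C_m|x|^{-N-2s}$ if $s<1$ \cite[Theorem 3.3]{FQT}, while $G_m$ decays exponentially if $s=1$.

If (f1)-(f2) hold and $u\in H^s(\R^N)$ is a weak solution of \eqref{eq_main}, then $V_u\in C_0$. This is \cite[Proposition 4.5]{CGT} for $s<1$; for $s=1$ it follows in the same way from the Brezis-Kato estimate in \cite[Section 3.1]{MS1}. Thus $|g_u|\leq C(1+|u|^{\pu-1})$ with $\pu-1<\frac{N+2s}{N-2s}$, and the usual subcritical bootstrap gives
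\begin{equation}\label{eq_reg}
u=G_\mu*g_u\in C_0.
\end{equation}

The energy and the Pohozaev functional are
$$\mc J:=\tfrac12(\mc T+\mu\mc M-\mc D),\qquad \mc P:=\tfrac{N-2s}2\mc T+\tfrac N2\mu\mc M-\tfrac{N+\alpha}2\mc D.$$
Let $X$ be either $H^s(\R^N)$ or its radial subspace $H^s_r(\R^N)$. A ground state is a minimizer for
$$c(F):=\inf\big\{\mc J(u)\mid u\in X\setminus\{0\},\ \mc P(u)=0\big\}.$$
On the set $\{\mc P=0\}$ we have
\begin{equation}\label{eq_E}
\mc J(u)=\mc E(u):=\frac{(\alpha+2s)\mc T(u)+\alpha\mu\mc M(u)}{2(N+\alpha)}.
\end{equation}
For $v_\tau:=v(\cdot/\tau)$,
$$2\mc J(v_\tau)=\tau^{N-2s}\mc T(v)+\mu\tau^N\mc M(v)-\tau^{N+\alpha}\mc D(v).$$
If $\mc D(v)>0$, this function of $\tau>0$ has a unique critical point $\tau(v)$, which is its maximum and is characterized by $\mc P(v_\tau)=0$. It depends smoothly on $(\mc T(v),\mc M(v),\mc D(v))$, and $\tau(v)\leq1$ if and only if $\mc P(v)\leq0$. Therefore
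\begin{equation}\label{eq_infmax}
c(F)=\inf_{v\in X,\ \mc D(v)>0}\ \max_{\tau>0}\mc J(v_\tau).
\end{equation}
Differentiating $v\mapsto\max_\tau\mc J(v_\tau)$ at a minimizer, and using symmetric criticality if $X=H^s_r(\R^N)$, we see that ground states are weak solutions of \eqref{eq_main} (cf.\ \cite[Proposition 3.4]{CGT}).

\begin{Lemma}\label{lem_stab}
Let $u$ be a ground state. There exists $C>0$ such that, for all $\varphi\in H^s_r(\R^N)$ of small norm,
$$\int V_u\big(F(u+\varphi)-F(u)\big)\leq C\Big(|\mc T(u+\varphi)-\mc T(u)|+|\mc M(u+\varphi)-\mc M(u)|\Big).$$
\end{Lemma}

\claim Proof.
Let $v:=u+\varphi$ and $\tau:=\tau(v)$, so that $\tau\in[\frac12,2]$ if $\varphi$ is small. We have $\mc J(v_\tau)\geq\mc J(u)\geq\mc J(u_\tau)$, that is
$$\mc D(v)-\mc D(u)\leq\tau^{-\alpha-2s}\big(\mc T(v)-\mc T(u)\big)+\mu\tau^{-\alpha}\big(\mc M(v)-\mc M(u)\big).$$
Since $I_\alpha$ is positive definite, the left-hand side is at least $2\int V_u(F(v)-F(u))$.
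\QED

\begin{Lemma}\label{lem_comp}
Let $X=H^s_r(\R^N)$ and $F_j\to F\neq0$ in $\mc B$. Denote by $\mc J_j,\mc P_j,\mc D_j$ the functionals associated with $F_j$. If $u_j\in X\setminus\{0\}$, $\mc P_j(u_j)=0$ and $\mc J_j(u_j)\leq c(F_j)+o(1)$, then a subsequence converges almost everywhere to a radial ground state for $F$.
\end{Lemma}

\claim Proof.
By \eqref{eq_infmax}, $\limsup c(F_j)\leq c(F)<\infty$, so $u_j$ is bounded by \eqref{eq_E}. From $\mc P_j(u_j)=0$ and \eqref{eq_HLS}, $\mc D_j(u_j)$ is bounded away from zero. Let $u_j\to u$ weakly and almost everywhere. We approximate $F$ in $\mc B$ by functions of $C_c^\infty(\R\setminus\{0\})$ and use the compact embedding of $H^s_r(\R^N)$ in $L^r(\R^N)$ for $2<r<\frac{2N}{N-2s}$ \cite{Lio}. This gives $\mc D_j(u_j)\to\mc D(u)>0$. Hence $\mc P(u)\leq0$, that is $\tau:=\tau(u)\leq1$, and
$$c(F)\leq\mc E(u_\tau)\leq\mc E(u)\leq\liminf\mc E(u_j)\leq c(F).$$
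So $\tau=1$ and $u$ is a radial ground state.
\QED

In particular, taking $F_j=F$, radial ground states exist for every $F\in\mc B\setminus\{0\}$.

\section{Sign of ground states}\label{sec_sign}

We begin with a decay estimate, valid for solutions of any sign.

\begin{Lemma}\label{lem_decay}
Assume \textnormal{(f1)-(f2)} and $|f(t)|\leq C|t|^{q-1}$ for $|t|\leq1$, where $q\in(\pl,2)$. If $u$ is a weak solution of \eqref{eq_main}, then $u,g_u\in L^1(\R^N)$ and $|V_u(x)|\leq C|x|^{\alpha-N}$.
\end{Lemma}

\claim Proof.
Recall that $u$ and $V_u$ are bounded. The summability follows from the bootstrap of \cite[Remark 4.8]{CGT}. Indeed, if $u\in L^{1/a}$ with $a\in[\frac12,1]$, the HLS and H\"older inequalities give $g_u\in L^{1/b}$ for every $b\in(0,1]$ such that
$$b<(q-1)a+\min\{qa,1\}-\tfrac\alpha N.$$
The right-hand side is at least $a+(q-\pl)$, and $u=G_\mu*g_u\in L^{1/b}$. Starting from $a=\frac12$ we reach $b=1$ in finitely many steps.

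Let $\omega(R):=\sup_{|x|\geq R}|u(x)|$, which tends to zero as $R\to\infty$. We split $F(u)\in L^1$ into its parts inside and outside $B_R$, and for the second we use $\norm{I_\alpha*\rho}_\infty\leq C\norm\rho_1^{\alpha/N}\norm\rho_\infty^{1-\alpha/N}$. We get
\begin{equation}\label{eq_Vfar}
|V_u(y)|\leq CR^{\alpha-N}+C\omega(R)^{q(N-\alpha)/N}\quad\hbox{for $|y|\geq2R$}.
\end{equation}
For such $y$ we have $|f(u(y))|\leq C\omega(R)^{\alpha/N}$. Thus \eqref{eq_reg} and \eqref{eq_G} yield
$$\omega(4R)\leq CR^{\alpha-N}\omega(R)^{\alpha/N}+C\omega(R)^{1+(q-1)(N-\alpha)/N}+CR^{-N}\norm{g_u}_1.$$
By Young's inequality, $\omega(4R)\leq4^{-N-1}\omega(R)+CR^{-N}$ for large $R$. Iterating, $\omega(R)\leq CR^{-N}$, and the claim follows from \eqref{eq_Vfar}.
\QED

The next result is the key one. It says that a ground state must take negative values as soon as the negative side of $F$ dominates along a sequence of small scales.

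\begin{Proposition}\label{prop_crit}
Let $F\in\mc B_+$, $q\in(\pl,q_*)$ and $|f(t)|\leq C|t|^{q-1}$ for $|t|\leq1$. Assume that there are $c>0$ and $t_n\to0^+$ such that
\begin{equation}\label{eq_dom}
\min_{t_n\leq t\leq2t_n}F(-t)\geq c\,t_n^q,\qquad \sup_{0\leq t\leq1}\frac{|f(t)|}{t+t_n}=o(t_n^{q-2}).
\end{equation}
Then every ground state takes negative values outside every ball.
\end{Proposition}

\claim Proof.
Suppose that a ground state $u$ is nonnegative outside a ball, and write $V=V_u$, $g=g_u$. Since $F(u)\geq0$ is not identically zero, Lemma \ref{lem_decay} gives
\begin{equation}\label{eq_Vtwo}
c_1|x|^{\alpha-N}\leq V(x)\leq C_1|x|^{\alpha-N}\quad\hbox{for $|x|\geq1$}.
\end{equation}
Fix $K>0$, write $t=t_n$, and define $R=R_n\to\infty$ by
$$R^{\alpha-N}=Kt^{2-q}.$$
Below, $o(\cdot)$ refers to $n\to\infty$ with $K$ fixed, and the constants do not depend on $K$.

\textbf{Step 1.} We claim that
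\begin{equation}\label{eq_small}
0\leq u\leq o(t),\qquad |g|\leq o(t),\qquad F(u)\leq o(t^q)\qquad\hbox{in $\{|x|\geq2R\}$}.
\end{equation}
For large $n$ we have $0\leq u\leq1$ in $\{|x|\geq R\}$. There, \eqref{eq_dom} and \eqref{eq_Vtwo} give $|g|\leq o(1)(u+t)$, and so $g-\frac\mu2u\leq o(t)$. From $u=G_{\mu/2}*(g-\frac\mu2u)$ we deduce
$$u(x)\leq o(t)+G_{\mu/2}(R)\,\norm{g-\tfrac\mu2u}_1\quad\hbox{for $|x|\geq2R$}.$$
If $s=1$, then $G_{\mu/2}(R)=o(t)$ by exponential decay. If $s<1$, the same holds because $q<q_*$ is equivalent to $(2-q)\frac{N+2s}{N-\alpha}>1$. This proves the first bound in \eqref{eq_small}, and the other two follow from it and from \eqref{eq_dom}.

\textbf{Step 2.} Let $\zeta\in C_c^\infty(\{2<|x|<5\})$ be radial, with $0\leq\zeta\leq1$ and $\zeta=1$ for $3\leq|x|\leq4$. Set $\varphi:=-2t\,\zeta(\cdot/R)$. Then $\norm\varphi^2\leq Ct^2R^N$, which tends to zero since $Nq>2\alpha$. By the equation,
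$$\mc T(u+\varphi)-\mc T(u)=2\int(g-\mu u)\varphi+\mc T(\varphi),\qquad \mc M(u+\varphi)-\mc M(u)=2\int u\varphi+\mc M(\varphi).$$
By \eqref{eq_small}, both differences are bounded in absolute value by $(C+o(1))t^2R^N$.

On the other hand, $u+\varphi\in[-2t,-t]$ in $\{3R\leq|x|\leq4R\}$. Using $F\geq0$ and \eqref{eq_dom}--\eqref{eq_small}, we find $c_2>0$ such that
$$\int V\big(F(u+\varphi)-F(u)\big)\geq(c_2-o(1))\,R^{\alpha-N}t^qR^N=(c_2-o(1))\,Kt^2R^N.$$
For large $K$ this contradicts Lemma \ref{lem_stab}.
\QED

\claim Proof of Theorem \ref{th_powers}.
Testing \eqref{eq_infmax} with a fixed nonnegative radial function, we bound $c(F)$ independently of $\delta$. By \eqref{eq_E}, every ground state $u$ satisfies $\norm u\leq C$ with $C$ independent of $\delta$. If $u\leq0$, then $\mc P(u)=0$ gives $\norm u^2\leq C\delta^2\norm u^{2q}$, which is impossible for small $\delta$. So $u_+\not\equiv0$.

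(i) Let $q<q_*$. For any $t_n\to0^+$ and $0\leq t\leq1$ we have
$$\frac{f(t)}{t+t_n}\leq p\,t_n^{\min\{p,2\}-2}=o(t_n^{q-2}).$$
Hence \eqref{eq_dom} holds, and $u_-\not\equiv0$ by Proposition \ref{prop_crit}.

(ii) Let $q\geq q_*$ and first $s<1$. Testing \eqref{eq_main} with $-u_-$ we obtain, for a constant $C_{N,s}>0$,
\begin{equation}\label{eq_test}
\norm{u_-}^2+C_{N,s}\,\mc I=q\delta\int V_u\,u_-^q,\qquad\hbox{where }\ \mc I:=\iint\frac{u_+(x)u_-(y)}{|x-y|^{N+2s}}\,dx\,dy.
\end{equation}
Let $\theta:=\frac{N-\alpha}{N+2s}=2-q_*$. The map $r(a):=\frac{a-\theta}{1-\theta}$ sends $[q_*,\pu]$ onto $[2,\frac{2N}{N-2s}]$. By the H\"older and Sobolev inequalities,
$$\iint\frac{u_+^p(x)\,u_-^q(y)}{|x-y|^{N-\alpha}}\,dx\,dy\leq\mc I^\theta\norm{u_+}_{r(p)}^{p-\theta}\norm{u_-}_{r(q)}^{q-\theta}\leq C\,\mc I^\theta\norm{u_-}^{2(1-\theta)}\leq C\big(\mc I+\norm{u_-}^2\big),$$
where we used $q-\theta\geq2(1-\theta)$ and $\norm u\leq C$. Also $\int(I_\alpha*u_-^q)u_-^q\leq C\norm{u_-}^{2q}\leq C\norm{u_-}^2$. So the right-hand side of \eqref{eq_test} is at most $C\delta(\mc I+\norm{u_-}^2)$, and $u_-=0$ for small $\delta$.

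If $s=1$, then \eqref{eq_test} holds without $\mc I$. Since $q\geq2$, the HLS inequality gives $\int V_uu_-^q\leq C\norm{u_-}^q\leq C\norm{u_-}^2$, and again $u_-=0$. In both cases $u=G_\mu*g_u>0$.
\QED

\claim Proof of Theorem \ref{th_generic}.
\textbf{Step 1.} We show that $\mc O_k$ is open. Let $F_j\to F\neq0$ in $\mc B_+$, and let $u_j$ be radial ground states for $F_j$ with fewer than $k$ sign changes. By Lemma \ref{lem_comp}, a subsequence converges almost everywhere to a radial ground state for $F$. This limit is continuous and has fewer than $k$ sign changes, so $F\notin\mc O_k$.

\textbf{Step 2.} We show that $\bigcap_k\mc O_k$ is dense. Let $0\leq F_0\in C_c^\infty(\R\setminus\{0\})$. Fix $q\in(\pl,q_*)$ and $0\leq\chi\in C_c^\infty((\frac12,3))$ with $\chi=1$ on $[1,2]$. With $t_n:=2^{-n^2}$ we set
$$F(t):=F_0(t)+\sum_{n\geq n_0}t_n^q\,\chi\big((-1)^nt/t_n\big).$$
For large $n_0$ the terms have disjoint supports. Thus $|f(t)|\leq C|t|^{q-1}$ for $|t|\leq1$, $F\in\mc B_+$ and $\norm{F-F_0}_*\leq Ct_{n_0}^{q-\pl}$, which is arbitrarily small. For odd $n$ we have $F(-t)\geq t_n^q$ on $[t_n,2t_n]$. Moreover, only terms of even index are present for $t>0$, so
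$$\sup_{0\leq t\leq1}\frac{|f(t)|}{t+t_n}\leq C\big(1+t_{n-1}^{q-2}+t_{n+1}^{q-1}/t_n\big)=o(t_n^{q-2}),$$
because $1<q<2$ and $t_{n+1}/t_n\to0$. Hence \eqref{eq_dom} holds along odd $n$. In the same way it holds for $t\mapsto F(-t)$ along even $n$. By Proposition \ref{prop_crit}, every ground state takes both signs outside every ball, and so $F\in\bigcap_k\mc O_k$.

Statements (i) and (ii) follow at once.
\QED

\section{Nondegenerate bumps}\label{sec_spikes}

We call $F$ \emph{admissible} if $F\in C^\infty(\R)$, $F(0)=0$ and $f$ has compact support in $(0,\infty)$. For admissible $F$ and $m\geq0$, we consider the nonzero solutions $u\in C_0$ of
\begin{equation}\label{eq_int}
u=G_m*g_u.
\end{equation}
The functions $F(u)$ and $g_u$ have compact support. On compactly supported functions, convolution with $G_m$ gains $2s$ derivatives, up to an arbitrarily small loss, and convolution with $I_\alpha$ loses none. So $u$ is smooth by bootstrap. It is also positive, by the strong maximum principle, because $(-\Delta)^su+mu=0$ near any point where $u\leq0$. If $m=\mu$, then $u\in H^s(\R^N)$ solves \eqref{eq_main}.

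The linearization of $u\mapsto g_u$ is the symmetric operator
$$S_u\psi:=V_uf'(u)\psi+f(u)\,I_\alpha*(f(u)\psi).$$
Notice that $S_u\partial_iu=\partial_ig_u$. We say that $u$ is \emph{nondegenerate} if every $\psi\in C_0$ with $\psi=G_m*S_u\psi$ is a linear combination of $\partial_1u,\dots,\partial_Nu$. The \emph{charge} of $u$ is $\int F(u)$.

\begin{Proposition}\label{prop_block}
There exists an admissible $\Phi$, with $\phi:=\Phi'$ positive in $(1,2)$ and zero elsewhere, such that \eqref{eq_int} with $m=0$ and $F=\Phi$ has a radial nondegenerate solution $U$.
\end{Proposition}

\claim Proof.
Fix $\phi_0\in C^\infty(\R)$, positive in $(1,2)$ and zero elsewhere. Let $\mc H$ be the separable Banach space of the continuous functions on $\{z\in\mathbb C\mid|z|\leq3\}$ which are holomorphic in the interior and real on the real axis. For $H\in\mc H$ we set $\phi:=\phi_0e^H$ and $\Phi(t):=\int_0^t\phi$. In Steps 1--3 the function $H$ is arbitrary, and $F=\Phi$.

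\textbf{Step 1.} There is a radial nonincreasing solution $U$. Indeed, let us maximize $\mc D$ on $\{u\in\dot H^s(\R^N)\mid\mc T(u)\leq1\}$. Since $\Phi$ is nondecreasing and vanishes on $(-\infty,1]$, the rearrangement inequalities \cite{AL,LL} provide a maximizing sequence $u_j$ of nonnegative, radial, nonincreasing functions. By the Sobolev inequality $u_j\leq C|x|^{-(N-2s)/2}$, so the functions $\Phi(u_j)$ are uniformly bounded and supported in a fixed ball. By dominated convergence a weak limit $u$ is a maximizer. By scaling, $u$ maximizes $\mc D/\mc T^{\pu}$. Hence $g_u$ is a positive multiple of $(-\Delta)^su$, and a dilation of $u$ is the required solution. We write $S=S_U$ and $V=V_U$.

\textbf{Step 2.} We prove that $U'(r)<0$ for $r>0$, and that every solution $\psi\in C_0$ of $\psi=G_0*S\psi$ is the sum of a radial solution and a linear combination of the $\partial_iU$. This is a Perron-Frobenius argument, in the spirit of \cite{Len}.

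Fix a unit vector $e$ and let $\Sigma:=\{x\cdot e>0\}$; in this step ``odd'' refers to the reflection across $\partial\Sigma$. An odd solution $\psi$ is $O(|x|^{2s-N-1})$, hence it is in $L^2$, since $N+2>4s$. For $m>\norm{V\phi'(U)}_\infty$ it satisfies
$$\psi=\mc K\psi:=G_m*(S+m)\psi.$$
The kernels $I_\alpha$ and $G_m$ are strictly radially decreasing and $\phi\geq0$. So, if $v\not\equiv0$ is odd and $v\geq0$ in $\Sigma$, then $(S+m)v$ is nonnegative in $\Sigma$ and positive where $v$ is, and $\mc Kv>0$ in $\Sigma$. In particular $Z:=-\partial_eU=\mc KZ$ is positive in $\Sigma$, which gives $U'<0$.

Suppose that an odd solution $\psi$ changes sign in $\Sigma$, and let $\tilde\psi$ be the odd function equal to $|\psi|$ in $\Sigma$. Then $\tilde\psi<\mc K\tilde\psi$ in $\Sigma$, and by symmetry of the operators
$$\int\tilde\psi\,(S+m)Z<\int\mc K\tilde\psi\,(S+m)Z=\int\big((S+m)\tilde\psi\big)\,\mc KZ=\int\tilde\psi\,(S+m)Z,$$
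a contradiction. Thus an odd solution orthogonal to $Z$ in $L^2(B_1)$ vanishes in $B_1$, and then everywhere, since it is $\pm\mc K\tilde\psi$.

Now let $\psi$ be any solution. Subtracting a combination of the $\partial_iU$, we may assume that it is orthogonal to all of them in $L^2(B_1)$. Then its odd part vanishes for every $e$, so $\psi$ is radial.

\textbf{Step 3.} Let $C_{0,r}$ be the radial subspace of $C_0$, and consider the $C^1$ map
$$\mc G:C_{0,r}\times\mc H\to C_{0,r},\qquad\mc G(u,H):=u-G_0*\big((I_\alpha*\Phi(u))\phi(u)\big).$$
We claim that $D\mc G(U,H)$ is onto.

The operator $\partial_u\mc G(U,H)=\mathrm{Id}-G_0*S$ is a compact perturbation of the identity. The functionals $v\mapsto\int v\,S\psi$, with $\psi$ in its kernel, annihilate its range. Since $\psi\mapsto S\psi$ is injective on the kernel and the index is zero, they form the whole annihilator. So, if the claim fails, there is a radial $\psi\neq0$ in the kernel whose functional also annihilates the range of $\partial_H\mc G(U,H)$. Setting $\eta:=\phi(U)\psi$, this means that for every real polynomial $\dot H$
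$$\int\dot\Phi(U)\,(I_\alpha*\eta)+\int V\dot H(U)\,\eta=0,\qquad\hbox{where }\ \dot\Phi(t):=\int_0^t\phi\,\dot H.$$
Let $\rho:=\Phi(U)$. We have $\dot\Phi(U(x))=\int_{|x|}^\infty\dot H(U(r))\,|\rho'(r)|\,dr$, so that
$$\int_0^\infty\dot H(U(r))\Big(|\rho'(r)|\int_{B_r}I_\alpha*\eta\,dx+|\partial B_r|\,V(r)\eta(r)\Big)dr=0.$$
Since $r\mapsto U(r)$ is injective and $\dot H$ is arbitrary,
\begin{equation}\label{eq_eta}
|\partial B_r|\,V(r)\,\eta(r)=-|\rho'(r)|\int_{B_r}I_\alpha*\eta\,dx\quad\hbox{for all $r>0$}.
\end{equation}
Taking absolute values and integrating in $r$,
$$\int V|\eta|=\int_0^\infty|\rho'(r)|\,\Big|\int_{B_r}I_\alpha*\eta\,dx\Big|\,dr\leq\int\rho\,(I_\alpha*|\eta|)=\int V|\eta|.$$
The inequality is strict if $\eta$ changes sign, so $\eta$ has one sign. As $V>0$, the minus sign in \eqref{eq_eta} forces $\eta=0$. Since $\phi'$ vanishes wherever $\phi$ does, we get $S\psi=0$, and hence $\psi=0$. This contradiction proves the claim.

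\textbf{Step 4.} The zeros of $\mc G$ at which $D\mc G$ is onto form a separable $C^1$ manifold, whose projection to $\mc H$ is Fredholm of index zero. By the Sard-Smale theorem \cite{Sma}, this projection has a regular value $H$. By Step 3, the solution $U$ given by Step 1 for this $H$ lies on the manifold. Hence $\partial_u\mc G(U,H)$ is onto, and so it is injective. Together with Step 2, this shows that $U$ is nondegenerate.
\QED

From now on $\Phi$ and $U$ are fixed; notice that $U(0)>1$. We add a rescaled copy of $\Phi$ to a given nonlinearity, at a large height $h$. This creates a narrow bump whose charge is small and has the sign that we choose.

\begin{Proposition}\label{prop_spike}
Let $\Psi$ be admissible, $\sigma\in\R\setminus\{0\}$ and
\begin{equation}\label{eq_Fh}
F_h(t):=\Psi(t)+\sigma h^{\pu}\,\Phi(t/h).
\end{equation}
For all large $h$, equation \eqref{eq_int} with $m=\mu$ and $F=F_h$ has a radial nondegenerate solution $W_h$, with $\norm{W_h}_\infty>h$, depending continuously on $h$ in $C_0$. Its charge $Q_h$ has the sign of $\sigma$, and $Q_h\to0$ as $h\to\infty$.
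\end{Proposition}

\claim Proof.
\textbf{Step 1.} We rescale. Set
$$L:=h^{\frac1{N-2s}},\qquad\ell:=|\sigma|^{-\frac2{\alpha+2s}}L^{-2},\qquad m:=\mu\ell^{2s},\qquad\Theta(t):=\sigma^{-1}h^{-\pu}\Psi(ht).$$
Since $\sigma^2h^{2\pu-2}\ell^{\alpha+2s}=1$, the function $h\,w(\cdot/\ell)$ solves our problem if and only if $w$ solves \eqref{eq_int} with this $m$ and with $F=\Phi+\Theta$. Equivalently, $w=G_m*g$ and
$$g=\mc N_h(g):=\big(I_\alpha*(\Phi(w)+\Theta(w))\big)\big(\phi(w)+\Theta'(w)\big).$$
Let $\mc N_\infty$ be the same map with $m=0$ and $\Theta=0$, so that $g_U=\mc N_\infty(g_U)$.

Let $\langle y\rangle:=(1+|y|^2)^{1/2}$, and let $Y_\beta$ be the space of the continuous functions with finite norm $\sup\langle y\rangle^\beta|g(y)|$. Fix $0<\nu<\min\{\alpha,2s\}$ and put $Y:=Y_{N+\nu}$. The maps
$$G_m*:Y\to Y_{N-2s},\qquad I_\alpha*:Y\to Y_{N-\alpha}$$
are bounded, the first one uniformly in $m\geq0$, and the product is bounded from $Y_{N-\alpha}\times Y_{\alpha+\nu}$ to $Y$.

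\textbf{Step 2.} We prove that $\mc N_h\to\mc N_\infty$ in $C^1(\mc U,Y)$, where $\mc U\subset Y$ is a small ball centered at $g_U$.

For $g\in\mc U$ we have $|w|\leq C\langle y\rangle^{2s-N}$. Thus $\Phi(w)$ and $\phi(w)$ are supported in a fixed ball $B$. As $G_m*\to G_0*$ in the operator norm from $Y$ to $C(\overline B)$, these two terms converge in $C^1(\mc U,Y)$.

Since $\Psi$ vanishes near the origin, $\Theta(w)$ and $\Theta'(w)$ are supported in a ball $\{|y|\leq C_2L\}$, where $C_2$ does not change if we shrink $\mc U$. Now $mL^{2s}\to0$, and $g_U\geq0$ has compact support. So on this ball, for large $h$,
$$G_m*g_U\geq\tfrac12U\geq c\langle y\rangle^{2s-N}.$$
Shrinking $\mc U$, we get $w\geq\frac c2\langle y\rangle^{2s-N}$ there. Consequently
$$|G_m*\dot g|\leq C\norm{\dot g}_Y\,w\quad\hbox{in $\{|y|\leq C_2L\}$, for all $\dot g\in Y$}.$$
Since $\Psi'$ has compact support,
$$|\Theta(t)|+|t\Theta'(t)|\leq CL^{-N-\alpha},\qquad|\Theta'(t)|+|t\Theta''(t)|\leq CL^{-\alpha-2s}.$$
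Therefore $g\mapsto\Theta(w)$ has norm $O(L^{\nu-\alpha})$ in $C^1(\mc U,Y)$, and $g\mapsto\Theta'(w)$ has norm $O(L^{\nu-2s})$ in $C^1(\mc U,Y_{\alpha+\nu})$. Both tend to zero, as required.

\textbf{Step 3.} The operator $D\mc N_\infty(g_U)=S_U(G_0*\cdot)$ is compact on $Y$. By Proposition \ref{prop_block}, the kernel of $\mathrm{Id}-D\mc N_\infty(g_U)$ is spanned by the $N$ functions $\partial_ig_U$. In particular this operator is invertible on radial functions. The contraction principle then gives, for large $h$, radial fixed points $g_h$ of $\mc N_h$, continuous in $h$, with $g_h\to g_U$.

Since $D\mc N_h(g_h)\to D\mc N_\infty(g_U)$ in norm, the kernel of $\mathrm{Id}-D\mc N_h(g_h)$ in $Y$ has dimension at most $N$ for large $h$. It contains $\partial_1g_h,\dots,\partial_Ng_h$, so it is spanned by them. Hence, with $w_h:=G_m*g_h$, the solution $W_h:=h\,w_h(\cdot/\ell)$ is nondegenerate. Finally $w_h(0)\to U(0)>1$, and
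$$Q_h=\sigma h^{\pu}\ell^N\int\big(\Phi(w_h)+\Theta(w_h)\big)=\sigma|\sigma|^{-\frac{2N}{\alpha+2s}}L^{\alpha-N}\Big(\int\Phi(U)+o(1)\Big).$$
This concludes the proof.
\QED

\section{Nonradial positive solutions}\label{sec_glue}

\begin{Proposition}\label{prop_glue}
Let $\Psi$ be admissible, and assume that \eqref{eq_int} with $m=\mu$ and $F=\Psi$ has a radial nondegenerate solution $\Wc$ of charge $\overline Q>0$. Let $\sigma<0$ and let $F_h$ be as in \eqref{eq_Fh}. Then there are arbitrarily large $h$ for which \eqref{eq_main} with $F=F_h$ has a smooth positive solution $u$, with $\norm u_\infty>h$, which is not radially symmetric about any point.
\end{Proposition}

\claim Proof.
Let $t_0>0$ be such that $\Psi=0$ on $(-\infty,t_0]$; then $\norm{\Wc}_\infty>t_0$. For $h>\norm{\Wc}_\infty$ we have $F_h=\Psi$ on the range of $\Wc$, so $\Wc$ is a nondegenerate solution also for $F_h$. Let $W_h$ and $Q_h<0$ be given by Proposition \ref{prop_spike}. We write $G=G_\mu$ and $f_h=F_h'$.

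\textbf{Step 1.} We choose the configuration. For $k\geq2$ let
$$\xi_j:=\big(\cos\tfrac{2\pi j}k,\sin\tfrac{2\pi j}k,0,\dots,0\big),\qquad j=1,\dots,k,$$
so that $\xi_k=e_1$, and set
$$c_k:=\sum_{j=1}^{k-1}\frac{(e_1-\xi_j)\cdot e_1}{|e_1-\xi_j|^{N-\alpha+2}}=\frac12\sum_{j=1}^{k-1}|e_1-\xi_j|^{\alpha-N}.$$
Then $c_k\to\infty$. Given $h'$ as large as we wish, we can choose first $k$ and then $h''>h'$ so that
\begin{equation}\label{eq_cross}
\overline Q+c_kQ_{h'}<0<\overline Q+c_kQ_{h''}.
\end{equation}
From now on $h\in[h',h'']$. On this interval $W_h$ is continuous in $h$ also in the $C^2$ norm, since the bootstrap estimates are uniform. Fix $R$ such that $\Wc<t_0/2$ and $W_h<t_0/2$ for $|x|\geq R-1$. For large $d$ we consider the union of disjoint balls
$$\Omega:=\overline B_R\cup\bigcup_{j=1}^k\overline B_R(d\xi_j).$$

Let $\Gamma$ be the group generated by the rotation of angle $2\pi/k$ in the $(x_1,x_2)$-plane and by the reflections $x_i\mapsto-x_i$, $i\geq2$. A $\Gamma$-invariant $u\in C(\Omega)$ is determined by the two functions $u_0:=u|_{\overline B_R}$ and $u_1:=u(de_1+\cdot)|_{\overline B_R}$. The first is $\Gamma$-invariant and the second is even in $x_2,\dots,x_N$. For such $u$ we define
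$$\rho:=F_h(u)\chi_\Omega,\qquad V:=I_\alpha*\rho,\qquad g:=Vf_h(u)\chi_\Omega.$$

\textbf{Step 2.} With $Z:=\partial_1W_h$, we solve for $(u_0,u_1,\lambda)$, $\lambda\in\R$, the system
\begin{equation}\label{eq_sys}
u_0=G*g,\qquad u_1=(G*g)(de_1+\cdot)+\lambda Z\quad\hbox{in $\overline B_R$},\qquad\int_{B_R}(u_1-W_h)Z=0.
\end{equation}
As $d\to\infty$, the interactions between different balls tend to zero in $C^1$ on bounded sets, uniformly in $h$. The limit system is uncoupled and has the solution $(\Wc,W_h,0)$. Its linearization at this point is Fredholm of index zero, and we check that it is injective.

Since $\Gamma$ fixes no nonzero vector, the first component of an element of the kernel vanishes by the nondegeneracy of $\Wc$. The other components satisfy
$$\psi-G*S_{W_h}\psi=\lambda Z\quad\hbox{in $\overline B_R$},\qquad\int_{B_R}\psi Z=0.$$
We multiply by $S_{W_h}Z$, which is supported in $B_R$, and use $G*S_{W_h}Z=Z$. This gives $0=\lambda\int Z\,S_{W_h}Z=\lambda\norm Z^2$, so $\lambda=0$. By nondegeneracy and evenness $\psi$ is a multiple of $Z$, and thus $\psi=0$.

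The inverses are continuous in $h$, hence uniformly bounded. By the contraction principle, for large $d$ the system \eqref{eq_sys} has a solution which is continuous in $h$ and converges to $(\Wc,W_h,0)$ as $d\to\infty$, uniformly in $h$. In particular $\rho$ and $g$ are supported in the interior of $\Omega$, and they are smooth by bootstrap.

\textbf{Step 3.} We compute the multiplier $\lambda=\lambda(d,h)$. Let $\rho_1$ and $g_1$ be the parts of $\rho$ and $g$ supported in $B_R(de_1)$, translated to the origin. In $B_R$ we have
$$u_1=G*g_1+\hat u+\lambda Z,\qquad V(de_1+\cdot)=I_\alpha*\rho_1+\hat V,$$
where $\hat u$ and $\hat V$ are generated by the other $k$ balls. Since the kernels are even,
$$\int g_1\,\partial_1(G*g_1)=0,\qquad\int\rho_1\,\partial_1(I_\alpha*\rho_1)=0.$$
Moreover $g_1\partial_1u_1=V(de_1+\cdot)\,\partial_1\rho_1$. Computing $\int g_1\partial_1u_1$ in these two ways, we obtain
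\begin{equation}\label{eq_force}
\lambda\int g_1\,\partial_1Z=-\int\rho_1\,\partial_1\hat V-\int g_1\,\partial_1\hat u.
\end{equation}
As $d\to\infty$, uniformly in $h$ and in $B_R$, we have
$$\int g_1\,\partial_1Z\to-\norm Z^2,\qquad\int\rho_1\to Q_h,\qquad|\nabla\hat u|\leq Cd^{-N-1}$$
by \eqref{eq_G}, and
$$\partial_1\hat V=-(N-\alpha)A_{N,\alpha}\,d^{\alpha-N-1}\big(\overline Q+c_kQ_h+o(1)\big).$$
Thus \eqref{eq_force} gives
$$d^{N-\alpha+1}\lambda(d,h)\to-\frac{(N-\alpha)A_{N,\alpha}}{\norm{\partial_1W_h}^2}\,Q_h\big(\overline Q+c_kQ_h\big).$$
By \eqref{eq_cross}, for large $d$ the numbers $\lambda(d,h')$ and $\lambda(d,h'')$ have opposite signs. Hence $\lambda(d,h)=0$ for some $h\in(h',h'')$.

\textbf{Step 4.} For this $h$ we have $u=G*g$ in $\Omega$, and we extend $u$ to $\R^N$ by the same formula. Then, uniformly in $\R^N$,
$$u=\Wc+\sum_{j=1}^kW_h(\cdot-d\xi_j)+o(1)\quad\hbox{as $d\to\infty$}.$$
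For large $d$ it follows that $\norm u_\infty>h$ and that $u<t_0$ outside $\Omega$. So $F_h(u)$ and $f_h(u)$ vanish outside $\Omega$, and $u$ solves \eqref{eq_int} with $m=\mu$. Therefore $u$ is a smooth positive solution of \eqref{eq_main}.

The set $\{u>t_0\}$ is contained in $\Omega$ and meets each of its $k+1$ disjoint balls. If $u$ were radial about $x_0$, each of these balls would contain a sphere centered at $x_0$, since spheres are connected. Each ball would then contain $x_0$, which is impossible.
\QED

\claim Proof of Theorem \ref{th_nonradial}.
Choose $\sigma_0>0$ and $\sigma_n<0$ for $n\geq1$, with $\norm\phi_\infty\sum_n|\sigma_n|<\eps$. We define admissible functions by
$$\Psi_0:=F_0\chi_{(0,\infty)},\qquad\Psi_{n+1}(t):=\Psi_n(t)+\sigma_nh_n^{\pu}\,\Phi(t/h_n),$$
where the heights $h_n$ are chosen as follows. By Proposition \ref{prop_spike}, for large $h_0$ the function $\Psi_1$ has a radial nondegenerate solution $\Wc$ of positive charge. For $n\geq1$ we use Proposition \ref{prop_glue} with $\Psi=\Psi_n$ and $\sigma=\sigma_n$. It gives
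$$h_n>\max\big\{2h_{n-1},\ \norm{\Wc}_\infty,\ \norm{u_1}_\infty,\dots,\norm{u_{n-1}}_\infty\big\}$$
and a nonradial positive solution $u_n$ for $\Psi_{n+1}$ with $\norm{u_n}_\infty>h_n$. Since $\Psi_{n+1}=\Psi_n$ on $(-\infty,h_n]$, the function $\Wc$ remains a nondegenerate solution with the same charge, and the induction continues. Set
$$F(t):=F_0(t)+\sum_{n\geq0}\sigma_nh_n^{\pu}\,\Phi(t/h_n).$$
The sum is locally finite, so $F$ is smooth, and it vanishes near the origin. As $\norm{h^{\pu}\Phi(\cdot/h)}_*\leq\norm\phi_\infty$, the series converges in $\mc B$ and $\norm{F-F_0}_*<\eps$. On the range of $u_n$ we have $F=\Psi_{n+1}$, so every $u_n$ solves \eqref{eq_main} with this $F$. If $F_0=0$, the last assertion holds with $t_1=2h_0$.
\QED

\appendix

\section{Symmetry for monotone nonlinearities}\label{sec_app}

The following result shows that the change of sign of $f$ in Theorem \ref{th_nonradial} is necessary. It is an adaptation of the moving plane argument used for powers in \cite{MZ,BSR}, which we include for completeness.

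\begin{Proposition}\label{prop_planes}
Assume \textnormal{(f1)-(f2)}, and let $f$ be nonnegative and locally Lipschitz on $[0,\infty)$. Then every positive weak solution $u$ of \eqref{eq_main} is radially symmetric and nonincreasing about some point.
\end{Proposition}

\claim Proof.
Let $V=V_u$, $g=g_u$, and let $\Lambda$ be the Lipschitz constant of $f$ on $[0,\norm u_\infty]$. Fix a unit vector $e$. For $\lambda\in\R$ let $\Sigma:=\{x\cdot e>\lambda\}$, and denote by a superscript $\lambda$ the composition with the reflection across $\partial\Sigma$. Set
$$w:=u-u^\lambda,\qquad E:=\Sigma\cap\{w>0\},\qquad z:=w\chi_E.$$
Since $F$ is nondecreasing, $F(u)-F(u^\lambda)\leq\Lambda uz$ in $\Sigma$, and so $V-V^\lambda\leq\Lambda\,I_\alpha*(uz)$ in $\Sigma$. Hence, in $E$,
$$g-g^\lambda=V\big(f(u)-f(u^\lambda)\big)+(V-V^\lambda)f(u^\lambda)\leq\Lambda Vz+\Lambda^2u\,\big(I_\alpha*(uz)\big).$$
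As $w$ is antisymmetric, $z\in H^s(\R^N)$ and the scalar product of $w$ and $z$ is at least $\norm z^2$ (see \cite{JW} for $s<1$). Testing the equation for $w$ with $z$ and using the HLS inequality,
$$\norm z^2\leq\Lambda\int Vz^2+C\norm{u\chi_E}_{2N/\alpha}^2\norm z_2^2.$$
We have $V\in C_0$ and $u\in L^{2N/\alpha}$. By the Sobolev inequality there are $\varrho,\eps>0$, independent of $\lambda$, such that $|E\cap B_\varrho|<\eps$ implies $z=0$.

In particular $z=0$ for $\lambda\geq\varrho$. Let $\lambda_0$ be the infimum of the values such that $z=0$ for all larger $\lambda$; it is finite because $0<u\in C_0$. For $\lambda=\lambda_0$ we have $w\leq0$ and $V\leq V^\lambda$ in $\Sigma$. With $m:=\Lambda\norm V_\infty$, the antisymmetric function $mw+g-g^\lambda$ is then nonpositive in $\Sigma$. From
$$w=G_{\mu+m}*(mw+g-g^\lambda)$$
we see that either $w\equiv0$ or $w<0$ in $\Sigma$. In the second case $|E\cap B_\varrho|\to0$ as $\lambda\to\lambda_0$, against the definition of $\lambda_0$. So $u$ is symmetric with respect to $\{x\cdot e=\lambda_0\}$ and nonincreasing in the direction $e$ beyond this hyperplane. Since $e$ is arbitrary, the claim follows.
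\QED

\end{document}
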